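# Annealed large deviations for a confined random walk among random conductances: all dimensions, tail exponents and scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** König and Wolff proved an annealed large deviation principle (LDP) for the local times of a random walk among i.i.d. conductances, confined up to time $t$ to a domain of diameter of order $n$. They assume $\log\mathbf P(a\le\varepsilon)\sim-D\varepsilon^{-\eta}$ with $\eta>d/2$, further regularity of the law, and $n$ somewhat smaller than $t^{1/(d+2)}$. Under the tail assumption alone, we prove an LDP for every $d\ge1$, every $\eta>0$ and throughout the range $1\ll n\ll\sqrt t$. The new rate functions involve atoms, jumps, a homogenised Dirichlet energy and an annealed cell energy.

## 1. Introduction and results

### 1.1 The model

Write $e=(x,i)$ for the edge of $\mathbb Z^d$ between $x$ and $x+e_i$, and $\nabla_eg=g(x+e_i)-g(x)$. The conductances $a_e\in(0,\infty)$ are i.i.d. under $\mathbf P$. Our only assumption on them is that, for some $D,\eta>0$,
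$$\log\mathbf P(a_e\le\varepsilon)\sim-D\varepsilon^{-\eta}\qquad(\varepsilon\downarrow0).\tag{T}$$
Put
$$p=\frac{2\eta}{1+\eta},\qquad K=\Big(1+\frac1\eta\Big)(D\eta)^{1/(1+\eta)}.$$
Under $P_x^a$, the walk $X$ starts at $x$ and has generator $\Delta^ag(x)=\sum_{y\sim x}a_{xy}(g(y)-g(x))$.

Let $G\subset\mathbb R^d$ be a bounded connected open Lipschitz set containing $0$, and let $n=n_t$ satisfy $1\ll n\ll\sqrt t$. Let $\mathcal P$ be the compact space of probability measures on $\overline G$, with the weak topology. Define
$$L_t=\frac1t\int_0^t\delta_{X_s/n}\,ds,\qquad \mathbb Q_t(A)=\mathbf E\,P_0^a\big(L_t\in A,\ X_{[0,t]}\subset nG\big).$$
We say that $\mathbb Q_t$ satisfies the LDP with speed $\gamma=\gamma_t$ and rate function $I$ if $I$ is lower semicontinuous and, for all Borel $A\subset\mathcal P$,
$$-\inf_{A^\circ}I\le\liminf\gamma^{-1}\log\mathbb Q_t(A)\le\limsup\gamma^{-1}\log\mathbb Q_t(A)\le-\inf_{\overline A}I.$$
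The conditioned laws $\mathbb Q_t/\mathbb Q_t(\mathcal P)$ then satisfy the LDP with rate function $I-\min I$.

### 1.2 Previous results

König, Salvi and Wolff [KSW] proved an annealed LDP in a fixed finite set. For growing sets, the best annealed result I know of is [KW, Theorem 1.4]. It gives the speed $t^{\eta/(1+\eta)}n^{(d-2\eta)/(1+\eta)}$ and the rate $K\sum_i\int|\partial_if|^p$ at a density $f^2$. Besides (T), it assumes that

- $\eta>d/2$, and $\eta\ge1$ if $d=1$;
- the conductances are bounded and have a non-decreasing density near $0$;
- $n^{d+2}\ll t(\log t)^{-(1+\eta)/\eta}$.

For $\eta\le d/2$ and $n\ll t^{\eta/(d(1+\eta))}$, [KW, Theorem 1.5] bounds the total mass $\mathbb Q_t(\mathcal P)$ but gives no LDP. The behaviour of the local times in that case is listed there as open.

Later work concerns the quenched problem. Flegel, Heida and Slowik [FHS] prove spectral homogenisation and a quenched LDP under moment conditions that include $\mathbf Ea_e<\infty$; see also [NSS]. Such almost sure statements do not control the exponentially rare environments that matter for $\mathbb Q_t$.

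### 1.3 The main theorem

Set
$$\eta_c=\max\{1,d/2\},\qquad b=d\min\{1,\eta/\eta_c\},\qquad \beta_t=\big(t/n^{2+b}\big)^{1/(1+\eta)}.$$
We assume that $\beta_t\to\beta\in[0,\infty]$. This always holds along subsequences, and everything below is valid along any sequence of times. The speed is
$$\gamma=\frac{t}{n^2\beta_t}\quad\text{if }\beta>0,\qquad\qquad\gamma=\frac t{n^2}\quad\text{if }\beta=0.$$
The rate functions are built from three quantities.

**Trap constant.** For $d\ge2$ and $\eta\le d/2$, let $\chi=\inf\sum_e|\nabla_eh|^p$, over finitely supported $h\ge0$ with $\|h\|_2=1$. The discrete Sobolev inequality gives $\chi>0$.

**Effective conductivity.** Let $\tau_x$ be the shift of the environment. A *flow* is a bounded function $j=(j_1,\dots,j_d)$ of finitely many conductances such that $j_{(x,i)}:=j_i\circ\tau_x$ is divergence free. Define $\bar a$ by Thomson's formula
$$\bar a^{-1}=\inf\{\|j\|^2:\ j\text{ a flow},\ \mathbf Ej=e_1\},\qquad\|j\|^2=\mathbf E\sum_i j_i^2/a_{(0,i)}.$$
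We show in Section 4 that $0<\bar a<\infty$.

**Annealed cell energy.** Let $E_N$ be the set of edges $(x,i)$ with $x\in\{0,\dots,N-1\}^d$. Let $H_N(\xi)$ be the minimum of $\sum_{E_N}a_e(\nabla_ev)^2$ over all $v$ with $v(x)=\xi\cdot x$ outside $\{1,\dots,N-1\}^d$. Put
$$W_N(\xi)=-N^{-d}\log\mathbf Ee^{-H_N(\xi)},\qquad W(\xi)=\lim_{N\to\infty}W_N(\xi).$$
The limit exists, and it is positive for $\xi\ne0$ when $\eta\ge1$ (Section 2).

Write the Lebesgue decomposition of $\mu\in\mathcal P$ as $\mu=f^2dx+\mu_s$, where $f\ge0$ is extended by zero to $\mathbb R^d$. For $f\in BV$, write $Df=\nabla f\,dx+D^sf$. Call $\mu$ *admissible* if it satisfies two conditions. First, $\mu_s$ is purely atomic if $d\ge2$ and $\eta\le d/2$, and $\mu_s=0$ otherwise. Second, $f$ satisfies the condition in the following table, which also defines $J(f)$.

| Parameters | Condition on $f$ | $J(f)$ |
|---|---|---|
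| $\eta\ge\eta_c$, $\eta>1$ | $f\in W_0^{1,p}(G)$ | $0$ |
| $\eta=\eta_c=1$ | $f\in BV(\mathbb R^d)$ | $\sum_i\lvert D_i^sf\rvert(\mathbb R^d)$ |
| $\eta<\eta_c$, $d\ge2$ | $f\in H_0^1(G)$ | $0$ |
| $\eta<1$, $d=1$ | $f\in BV(\mathbb R)$, $\nabla f\in L^2$, $D^sf$ purely atomic | $\sum_y\lvert f(y+)-f(y-)\rvert^p$ |

The *singular cost* of an admissible $\mu$ is
$$\Sigma(\mu)=J(f)+\chi\sum_y\mu(\{y\})^{p/2},$$
where the last term is omitted when atoms are not allowed.

**Theorem.** *Assume (T). Then $\mathbb Q_t$ satisfies the LDP with speed $\gamma$ and the following rate function. In (a)–(c), $I(\mu)=\infty$ unless $\mu$ is admissible.*

**(a)** *If $\eta\ge\eta_c$ and $t/n^{d+2}\to\infty$, then $\gamma=t^{\eta/(1+\eta)}n^{(d-2\eta)/(1+\eta)}$ and*
$$I(\mu)=K\sum_i\int|\partial_if|^p+K\Sigma(\mu).$$

**(b)** *If $\eta\ge\eta_c$ and $t/n^{d+2}\to\lambda^2$ with $0<\lambda<\infty$, then $\gamma\sim\lambda^pn^d$ and*
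$$I(\mu)=\lambda^{-p}\int W(\lambda\nabla f)+K\Sigma(\mu).$$

**(c)** *If $\eta<\eta_c$ and $\beta\in(0,\infty]$, then $\gamma=t^{p/2}$ for $d\ge2$ and $\gamma=(t/n)^{p/2}$ for $d=1$. With the convention $\infty\cdot0=0$,*
$$I(\mu)=\beta\,\bar a\int|\nabla f|^2+K\Sigma(\mu).$$

**(d)** *If $\beta=0$, then $\gamma=t/n^2$. Here $I(\mu)=\bar a\int|\nabla f|^2$ if $\mu_s=0$ and $f\in H_0^1(G)$, and $I(\mu)=\infty$ otherwise.*

For $\eta>d/2$, part (a) is the LDP of [KW] without the boundedness assumption, the density assumption or the logarithmic loss. Their step-function version of $L_t$ is within Wasserstein distance $O(1/n)$ of ours. They write the rate function on $H^1_0(G)$; lower semicontinuity requires the larger domain used here.

The critical case $\eta=d/2$ of (a), and parts (b), (c) and (d), are new regimes. They have the following consequences.

**Corollary.** *All convergence of $L_t$ below is in probability under the conditioned law.*

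1. *Let $d\ge2$ and $\eta<d/2$. Let $\lambda_G$ and $\varphi_G$ be the principal Dirichlet eigenvalue and normalised eigenfunction of $-\Delta$ in $G$. For all $1\ll n\ll\sqrt t$,*
$$-\log\mathbb Q_t(\mathcal P)\sim\min\big\{K\chi\,t^{\eta/(1+\eta)},\ \bar a\lambda_G\,t/n^2\big\}.$$
*There is a discontinuous transition at $\beta_*=K\chi/(\bar a\lambda_G)$. If $\beta<\beta_*$, then $L_t\to\varphi_G^2dx$. If $\beta>\beta_*$, then $L_t$ approaches the set of Dirac masses.*

2. *Let $d=1$, $\eta<1$ and $t\gg n^{2+\eta}$. Then $-\log\mathbb Q_t(\mathcal P)\sim2K\big(t/(n|G|)\big)^{\eta/(1+\eta)}$, and $L_t$ converges to the uniform law on $G$.*

*Proof.* In part 1, the case $\beta=0$ follows from (d). If $\beta>0$ and $\mu_s$ has mass $m$, then $I(\mu)\ge\beta\bar a\lambda_G(1-m)+K\chi m^{p/2}$. By strict concavity, the only possible minimisers are $\varphi_G^2dx$ and single atoms.

In part 2, finite cost forces $f$ to be a pure jump function. Since $p<1$, we get $J(f)\ge2\|f\|_\infty^p\ge2|G|^{-p/2}$, with equality exactly when $f$ is constant on $G$. ∎

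In particular, the restriction $\eta\ge1$ for $d=1$ in [KW] is necessary: below it the speed changes.

**Ideas taken from elsewhere.** The optimisation (1) below underlies [KSW, KW]. The proofs also adapt the Donsker–Varadhan change of measure [DV], concentration-compactness [L], subadditive cell problems [DM], the blow-up method [FM], correctors and duality [JKO, B], and Moser's logarithmic estimate [M]. Lemma 3 is in the spirit of the comparison of boundary conditions in [KL]. Treating extreme conductances by percolation is familiar from [ABDH].

## 2. Preliminaries

Let $\varrho$ be the Wasserstein-1 distance. Fix a half-open cube $\Lambda$ with integer corners whose interior contains $\overline G$. For $U\subset\mathbb R^d$, the symbol $\sum_U$ denotes a sum over the edges $(x,i)$ with $x\in nU$. Put
$$\mathcal E_U(g)=\sum\nolimits_Ua_e(\nabla_eg)^2,\quad\mathcal E=\mathcal E_{\mathbb R^d},\quad\hat g(y)=n^{d/2}g(\lfloor ny\rfloor),\quad\partial_eg=n^{1+d/2}\nabla_eg.$$
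A *profile* is a finitely supported $g\ge0$ with $\|g\|_2=1$. Its measure is $\mu_g=\sum_xg(x)^2\delta_{x/n}$.

We use two standard facts, which follow from their continuum versions by interpolation. Let $q=2\eta_c/(1+\eta_c)=\max\{1,2d/(d+2)\}$.

- **Sobolev–Poincaré.** Let $U$ be a fixed cube of side at most $1$, and $g_U$ the mean of $g$ on $nU\cap\mathbb Z^d$. For large $n$,
$$\sum_{x\in nU}(g(x)-g_U)^2\le C_d\Big(n^{-d}\sum\nolimits_U|\partial_eg|^q\Big)^{2/q}.$$
- **Rellich.** Let $r\ge1$. If the $g_t$ are supported in $n\Lambda$ and $n^{-d}\sum_e|\partial_eg_t|^r$ is bounded, then $(\hat g_t)$ is precompact in $L^r$. It is precompact in $L^2$ if $r>2d/(d+2)$. Limits lie in $W^{1,r}(\mathbb R^d)$, or in $BV$ if $r=1$.

Since $G$ is Lipschitz, functions in $W^{1,r}(\mathbb R^d)$ that vanish off $\overline G$ belong to $W_0^{1,r}(G)$.

**One edge.** Throughout, $0<D'<D$, and $K'$ is $K$ with $D$ replaced by $D'$. Minimisation over $a$, and (T), give
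$$as^2+D'a^{-\eta}\ge K'|s|^p,\qquad\mathbf Ee^{D'a_e^{-\eta}}<\infty.\tag1$$
Combining (1) with $\mathbf Ee^{-a_es^2}\ge e^{-\varepsilon s^2}\mathbf P(a_e\le\varepsilon)$ and optimising in $\varepsilon$ yields
$$w(s):=-\log\mathbf Ee^{-a_es^2}\sim K|s|^p\qquad(|s|\to\infty).\tag2$$

**The function $W$.** Tile a large cube by cubes of side $N$, and use the affine function on the remainder. Independence gives $\limsup_{N'}W_{N'}\le W_N$. Hence $W=\inf_NW_N$ exists. Each $W_N$ is continuous, so $W$ is upper semicontinuous. Also
$$0\le W(\xi)\le W_1(\xi)=\sum_iw(\xi_i)\le(K+\varepsilon)\sum_i|\xi_i|^p+C_\varepsilon.\tag3$$
For any $\zeta\in\mathbb R^d$ we have $H_N(\xi)\ge2N^d\zeta\cdot\xi-\sum_{(x,i)\in E_N}\zeta_i^2/a_{(x,i)}$. If $\eta\ge1$, taking $\zeta$ to be a small multiple of $\xi\neq0$ shows that $W(\xi)>0$.

**Local formulation.** Let
$$I^-(\mu)=-\lim_{r\downarrow0}\limsup_{t\to\infty}\gamma^{-1}\log\mathbb Q_t(\varrho(\cdot,\mu)\le r),$$
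and define $I^+$ in the same way with $\liminf$. Both are lower semicontinuous, and $I^-\le I^+$. Since $\mathcal P$ is compact, it suffices to prove the *upper bound* $I^-\ge I$ and the *lower bound* $I^+\le I$.

Let $G^r$ be the $r$-neighbourhood of $G$. Let $\mathcal G_t(\mu,r)$ be the set of profiles supported in $nG^r$ with $\varrho(\mu_g,\mu)\le r$, and put
$$Z_t(\mu,r)=\mathbf E\exp\Big(-t\inf_{g\in\mathcal G_t(\mu,r)}\mathcal E(g)\Big).$$

**Lemma 1.** *For each $r>0$ and large $t$, $\ \mathbb Q_t(\varrho(\cdot,\mu)\le r)\le C_rZ_t(\mu,2r)$.*

*Proof.* Let $B=nG^{2r}\cap\mathbb Z^d$ and $B_0=\{x\in\mathbb Z^d:|x|<rn\}$. Let $\ell$ be the normalised occupation measure of $X$ on $\mathbb Z^d$. The set $\mathcal C=\{g^2:g\in\mathcal G_t(\mu,2r)\}$ is compact and convex. By translation invariance of $\mathbf P$, the left side is at most
$$|B_0|^{-1}\,\mathbf E\sum_{x\in B_0}P_x^a(\ell\in\mathcal C,\ X_{[0,t]}\subset B).$$
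For $V:B\to\mathbb R$, the top Dirichlet eigenvalue of $\Delta^a+V$ in $B$ is $\Gamma(V)=\max_m[(V,m)-\mathcal E(\sqrt m)]$, where $m$ ranges over probability vectors on $B$. By the Feynman–Kac formula, the sum over $x$ is at most
$$|B|\exp\Big(-t\min_{m\in\mathcal C}[(V,m)-\Gamma(V)]\Big).$$
The map $m\mapsto\mathcal E(\sqrt m)$ is convex and continuous. By the minimax theorem and convex duality, the supremum over $V$ of this minimum is $\min_{\mathcal C}\mathcal E(\sqrt m)$. Finally, $|B|/|B_0|\le C_r$. ∎

By a diagonal argument, the upper bound follows once we show that
$$\limsup\gamma^{-1}\log Z_t(\mu,r_t)\le-I(\mu)\tag4$$
along any sequence of times and for any $r_t\to0$. In Sections 3 and 5 we fix $\mu$ and $r_t$, and write $\mathcal G_t=\mathcal G_t(\mu,r_t)$ and $Z_t=Z_t(\mu,r_t)$.

## 3. The upper bound in cases (a) and (b)

Here $p\ge1$. Put $\lambda_t=(t/n^{d+2})^{1/2}$, so that $\gamma=n^d\lambda_t^p$ and $\sqrt t\,\nabla_eg=\lambda_t\partial_eg$. Define the measure
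$$\sigma_g=n^{-d}\sum_{e=(x,i)}|\partial_eg|^p\,\delta_{x/n}.$$
By (1),
$$t\mathcal E_U(g)\ge K'\gamma\,\sigma_g(U)-D'\sum\nolimits_Ua_e^{-\eta}.\tag5$$

**Lemma 2.** *Suppose that $g_t\in\mathcal G_t$ and that $\sigma_{g_t}(\mathbb R^d)$ is bounded. Then $\mu$ is admissible and $\hat g_t\to f$ in $L^p$. For every open $U$,*
$$\liminf\sigma_{g_t}(U)\ge\sum_i\int_U|\partial_if|^p+\sigma^s(U),\qquad\sigma^s:=\sum_i|D_i^sf|+\chi\sum_y\mu(\{y\})^{p/2}\delta_y.$$

*Proof.* Every subsequence has a further subsequence along which $\hat g_t\to\tilde f$ in $L^p$ and $\sigma_{g_t}\to\sigma$ weakly. Weak lower semicontinuity gives $\sigma\ge\sum_i(|\partial_i\tilde f|^pdx+|D_i^s\tilde f|)$. If $\eta>d/2$, the convergence holds in $L^2$. Then $\mu=\tilde f^2dx$ and we are done.

Suppose $\eta=d/2$. Then $d\ge2$ and $n^{-d}|\partial_eg|^p=|\nabla_eg|^p$. Choose $R_t\to\infty$ so slowly that $\hat g_t\wedge R_t\to\tilde f$ in $L^2$, and set $h_t=(g_t-R_tn^{-d/2})_+$. Then $\hat h_t\to0$ in $L^p$ and weakly in $L^2$. Hence $\hat h_t^2dx\to\nu:=\mu-\tilde f^2dx$.

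For Lipschitz $\phi$, the definition of $\chi$ and the product rule give
$$\chi^{1/p}\|\phi(\cdot/n)h_t\|_2\le\|\phi\|_{L^p(\sigma_{g_t})}+C\operatorname{Lip}(\phi)\|\hat h_t\|_{L^p}.$$
Passing to the limit and approximating indicators, we obtain $\chi\nu(A)^{p/2}\le\sigma(A)$ for all Borel $A$.

Split the complement of the atoms of $\sigma$ into sets of $\sigma$-measure at most $\varepsilon$. This shows that its $\nu$-measure is $O(\varepsilon^{2/p-1})$, and hence zero. So $\nu$ is purely atomic, $\tilde f=f$, and $\sigma(\{y\})\ge\chi\mu(\{y\})^{p/2}$. Since $|Df|$ has no atoms when $d\ge2$, the two lower bounds on $\sigma$ add. ∎

The next lemma replaces the boundary condition in $H_N$ by closeness to an affine function. Let $H_{N,\delta}(\xi)$ be the minimum of $\sum_{E_N}a_e(\nabla_eu)^2$ over all $u$ on $\{0,\dots,N\}^d$ with $\sum_x|u(x)-\xi\cdot x|\le\delta N^{d+1}$.

**Lemma 3.** *For all $\xi$ and $\varepsilon>0$ there is $\delta=\delta(\xi,\varepsilon)>0$ such that, for large $N$,*
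$$\mathbf Ee^{-H_{N,\delta}(\xi)}\le e^{-N^d(W(\xi)-\varepsilon)}.$$

*Proof.* Let $h(x)$ be the distance from $x$ to the boundary of $[0,N]^d$, and let $L=|\xi|+1$. Given a competitor $u$, let $v(x)$ be the median of $\xi\cdot x-h(x)$, $u(x)$ and $\xi\cdot x+h(x)$. Then $v$ has the affine boundary values, and $|\nabla_ev|\le\max\{|\nabla_eu|,L\}$.

If $v(x)\ne u(x)$, then either $h(x)\le\sqrt\delta N$ or $|u(x)-\xi\cdot x|>\sqrt\delta N$. For large $N$ there are at most $C\sqrt\delta N^d$ such sites. Thus the set $A=\{e:|\nabla_ev|>|\nabla_eu|\}$ has at most $C\sqrt\delta N^d$ elements, and $|\nabla_ev|\le L$ on $A$.

For a deterministic $A\subset E_N$, let $H^A$ be the infimum of $\sum_{E_N\setminus A}a_e(\nabla_ev)^2$ over all $v$ with the affine boundary values and $|\nabla_ev|\le L$ on $A$. We have shown that
$$H_{N,\delta}(\xi)\ge\min_{|A|\le C\sqrt\delta N^d}H^A.$$
On the other hand, $H_N(\xi)\le H^A+L^2\sum_{e\in A}a_e$, and the two terms on the right are independent. Therefore
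$$\mathbf Ee^{-H^A}\le e^{|A|w(L)-N^dW(\xi)}.$$
Now sum over $A$. The number of choices is at most $e^{c(\delta)N^d}$, where $c(\delta)\to0$ as $\delta\to0$. ∎

**Proof of (4).** Fix a large $M$. By (5) and (1), profiles with $\sigma_g(\mathbb R^d)>M$ contribute at most $e^{-K'M\gamma+Cn^d}$ to $Z_t$. Since $n^d=O(\gamma)$, it suffices to treat
$$\mathcal G_t^M=\{g\in\mathcal G_t:\sigma_g(\mathbb R^d)\le M\},$$
along the times at which this set is non-empty. Lemma 2 applies to every selection from these deterministic sets. Its conclusions therefore hold uniformly over them.

In case (a) we have $n^d=o(\gamma)$. Apply (5) with $U=\Lambda$ and Lemma 2, take expectations, and let $D'\uparrow D$.

In case (b), fix $\varepsilon>0$. Choose a compact Lebesgue-null set $F\subset\overline G$ with $\sigma^s(F)\ge\Sigma(\mu)-\varepsilon$. Almost every point is a Lebesgue point of $W(\lambda\nabla f)$, which is integrable by (3). Almost every point is also a point of $L^1$-differentiability of $f\in BV$ [EG, §6.1].

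Vitali's theorem therefore gives finitely many disjoint closed cubes $U_k\subset\Lambda^\circ\setminus F$, with centres $y_k$ and sides $s_k$, having the following properties. With $\xi_k=\lambda\nabla f(y_k)$,
$$\int_{U_k}|\lambda f(y)-\lambda f(y_k)-\xi_k\cdot(y-y_k)|\,dy<\delta(\xi_k,\varepsilon)s_k^{d+1},\qquad\sum_ks_k^dW(\xi_k)\ge\int W(\lambda\nabla f)-\varepsilon,$$
and the open set $U=\Lambda^\circ\setminus\bigcup_kU_k$, which contains $F$, has measure less than $\varepsilon$.

Choose lattice cubes of side $N_k\sim ns_k$ inside $nU_k$. We have $\sqrt t\,g(x)=\lambda_tn\,\hat g(x/n)$, and $\hat g\to f$ in $L^1$. So for large $t$, the function $\sqrt t\,g$ minus a constant is a competitor for the translate $H^{(k)}$ of $H_{N_k,\delta(\xi_k,\varepsilon)}(\xi_k)$. By (5) and Lemma 2,
$$\inf_{\mathcal G_t^M}t\mathcal E\ge\sum_kH^{(k)}+K'\gamma(\Sigma(\mu)-2\varepsilon)-D'\sum\nolimits_Ua_e^{-\eta}.$$
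The random terms on the right involve disjoint sets of edges. By Lemma 3 and (1),
$$\log\mathbf Ee^{-\inf_{\mathcal G_t^M}t\mathcal E}\le-n^d\int W(\lambda\nabla f)-K'\gamma\Sigma(\mu)+C(D')\varepsilon n^d.$$
Let $\varepsilon\downarrow0$, and then $D'\uparrow D$. ∎

## 4. Homogenisation without an upper moment condition

**Collapsing large conductances.** Fix $M_0$ with $\mathbf P(a_e>M_0)<1/(4d)$. By path counting, the diameters of the clusters of $\{e:a_e>M_0\}$ have exponential tails. Let $\pi(x)$ be the lexicographically first site in the cluster of $x$.

The field $\pi(x)-x$ is stationary and has all moments. Also $\nabla_e\pi=0$ whenever $a_e>M_0$. Hence $\mathbf E[a_e|\nabla_e\pi|^2]<\infty$. The event
$$A_t=\{\text{every cluster meeting }n\Lambda\text{ has diameter at most }\log^2n\}$$
is decreasing in $a$, and $\mathbf P(A_t)\to1$.

A flow $j$ of mean $e_1$ satisfies $\mathbf E\sum_ij_i\nabla_{(0,i)}\pi_1=1$, by summation by parts. Cauchy–Schwarz then gives $\bar a<\infty$. The constant flow gives $\bar a\ge1/\mathbf Ea_e^{-1}>0$.

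**Harmonic coordinates.** Work in the Hilbert space with norm $\|j\|$. Let $j_*^\xi$ be the projection of the constant $\xi$ onto the orthogonal complement of the mean-zero flows. It is linear in $\xi$, and it is a norm limit of flows of mean $\xi$. Lattice symmetry gives $\|j_*^\xi\|^2=|\xi|^2/\bar a$.

Put $v^\xi_i=\bar a\,j^\xi_{*,i}/a_{(0,i)}$. This field is integrable by Cauchy–Schwarz. Orthogonality gives
$$\mathbf Ev^\xi=\xi,\qquad\mathbf E\sum_ia_{(0,i)}(v_i^\xi)^2=\bar a|\xi|^2.\tag6$$
For bounded local $\psi$ and $i\ne k$, consider the mean-zero flow with the two components $j_i=\psi-\psi\circ\tau_{-e_k}$ and $j_k=\psi\circ\tau_{-e_i}-\psi$. Orthogonality to all these flows says that $v^\xi$ is curl free.

Hence there is a random $\Phi:\mathbb Z^d\to\mathbb R^d$ with $\Phi(0)=0$ and $\xi\cdot\nabla_{(x,i)}\Phi=v_i^\xi\circ\tau_x$. By stationarity and the $L^1$ ergodic theorem along each axis,
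$$\mathbf E|\Phi(x)-x|\le\sum_i\mathbf E|\Phi(x_ie_i)-x_ie_i|=o(|x|).\tag7$$

**Lemma 4.** *Let $F\in C^1(\mathbb R^d)$ have compactly supported gradient. There are uniformly bounded random functions $v_t$ on $\mathbb Z^d$ such that $v_t\le F(\cdot/n)$ on $n\Lambda$ whenever $A_t$ occurs. In probability,*
$$v_t(\lfloor n\,\cdot\rfloor)\to F\ \text{ in }L^2(\Lambda),\qquad n^{2-d}\mathcal E_\Lambda(v_t)\to\bar a\int_\Lambda|\nabla F|^2.$$
*Moreover, $\sup_e\mathbf E|\nabla_ev_t|\le C/n$.*

*Proof.* Set
$$v_t=\min\{F(\Phi/n)-2\delta_t,\ F(\pi/n)-\delta_t\},$$
where $\delta_t\to0$ slowly. The second entry gives the pointwise bound on $A_t$. By (7), the first entry is the minimum at $x$ with probability tending to one, uniformly in $x\in n\Lambda$. The $L^2$ convergence follows.

For the same reason, $n\nabla_ev_t-\nabla F(x/n)\cdot\nabla_e\Phi\to0$ in probability, uniformly over $e=(x,i)$ with $x\in n\Lambda$. We always have
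$$n|\nabla_ev_t|\le C(|\nabla_e\Phi|+|\nabla_e\pi|).$$
This proves the last assertion. The variable $a_e(|\nabla_e\Phi|+|\nabla_e\pi|)^2$ is stationary and integrable. By uniform integrability,
$$\mathbf E\big[a_e(n\nabla_ev_t-\nabla F(x/n)\cdot\nabla_e\Phi)^2\big]\to0$$
uniformly over these edges. The ergodic theorem and (6) now give the energy limit. ∎

## 5. The upper bound in cases (c) and (d)

Put $\kappa_t=\gamma n^2/t$. Its limit $\kappa$ equals $1/\beta$ in case (c) and $1$ in case (d). Put $N_t=n^d\kappa_t^{-\eta_c}$. The definitions give $N_t\ge cn^d$ and $N_t\ge t^c$ for some $c>0$. They also give
$$\gamma=o(N_t)\ \text{ if }\eta\ge\eta_c,\qquad\gamma=O(N_t^{\eta/\eta_c})\ \text{ if }\eta<\eta_c.\tag8$$

Let $\theta_t=(\log t)^{-2/\eta}$ if $\eta<\eta_c$, and $\theta_t=0$ otherwise. Let $S$ be the set of *weak edges*, namely those based in $n\Lambda$ with $a_e\le\theta_t$. By (T), $\mathbf E[e^{D'a_e^{-\eta}};a_e\le\theta_t]\le Ce^{-c\log^2t}$. Hence
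$$\mathbf E\exp\Big(D'\sum_{e\in S}a_e^{-\eta}\Big)\to1,\qquad\mathbf P(S=\emptyset)\to1.\tag9$$

We first show that the other edges behave typically, except on an event that is negligible at speed $\gamma$.

**Lemma 5.** *Fix a countable family of flows. There are events $\Omega_t$ with $\gamma^{-1}\log\mathbf P(\Omega_t^c)\to-\infty$ such that the following holds for every selection $a=a^{(t)}\in\Omega_t$ and every rational cube $U\subset\Lambda$:*
$$\limsup N_t^{-1}\sum\nolimits_U1_{e\notin S}\,a_e^{-\eta_c}\le C\kappa^{\eta_c}|U|.\tag{10}$$
*If $\kappa>0$, then in addition, for every $j$ in the family,*
$$n^{-d}\sum_{x\in nU}j(\tau_xa)\to|U|\,\mathbf Ej,\qquad\limsup n^{-d}\sum\nolimits_U1_{e\notin S}\,j_e^2/a_e\le|U|\,\|j\|^2.\tag{11}$$

*Proof.* Let $Y=\psi\,a_{(0,i)}^{-r}$, where $\psi\ge0$ is bounded and local and $0\le r\le\eta_c$. Put $Y_t=Y1\{a_{(0,i)}>\theta_t\}$ if $r>0$, and $Y_t=Y$ if $r=0$.

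If $\eta<\eta_c$, set $\vartheta_t=\theta_t^{\eta_c}$; then $\vartheta_tY_t$ is uniformly bounded. If $\eta\ge\eta_c$, set $\vartheta_t=1$; then $Y$ has an exponential moment. In both cases, for small $s>0$,
$$\log\mathbf Ee^{s\vartheta_tY_t}\le s\vartheta_t(\mathbf EY+Cs).$$
Split $\mathbb Z^d$ into finitely many cosets of a sublattice, on each of which the variables $Y_t\circ\tau_x$ are independent. Chebyshev's inequality gives
$$\mathbf P\Big(\sum_{x\in nU}Y_t\circ\tau_x>n^d|U|\,\mathbf EY+\varepsilon N_t\Big)\le Ce^{-c\vartheta_tN_t}.$$
By (8), $\vartheta_tN_t/\gamma\to\infty$. When $r=0$, applying the bound also to $\|\psi\|_\infty-\psi$ makes it two-sided. Only countably many triples $(Y,U,\varepsilon)$ are needed, so a diagonal choice defines $\Omega_t$. ∎

For each rational $\varepsilon>0$, choose flows $j^1,\dots,j^d$ with
$$\mathbf Ej^k=e_k,\qquad\Big\|\sum_k\zeta_kj^k\Big\|^2\le(1+\varepsilon)|\zeta|^2/\bar a\quad\text{for all }\zeta\in\mathbb R^d.\tag{12}$$
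This is possible by approximating the $j_*^{e_k}$. We apply Lemma 5 to the rational linear combinations of these flows and of the constant flows $e_k$.

**Lemma 6.** *Let $0<r<1$. Let $\nu_t=\sum_lm_{t,l}\delta_{y_{t,l}}$ be signed measures on a fixed bounded set, with $\sum_l|m_{t,l}|^r$ bounded. If $\nu_t\to\nu$ weakly, then $\nu$ is purely atomic and*
$$\sum_y|\nu(\{y\})|^r\le\liminf\sum_l|m_{t,l}|^r.$$

*Proof.* Order the masses by decreasing modulus. Then $\sum_{l>L}|m_{t,l}|\le CL^{1-1/r}$. Along a subsequence attaining the $\liminf$, we may assume $m_{t,l}\to m_l$ and $y_{t,l}\to y_l$ for every $l$. Then $\nu=\sum_lm_l\delta_{y_l}$. Conclude by Fatou's lemma and the subadditivity of $|\cdot|^r$. ∎

**Lemma 7.** *Let $a=a^{(t)}\in\Omega_t$ and $g_t\in\mathcal G_t$. Suppose that*
$$\mathcal F_t:=\frac t\gamma\mathcal E(g_t)+\frac{D'}\gamma\sum_{e\in S}a_e^{-\eta}$$
*is bounded. Then $\liminf\mathcal F_t\ge(K'/K)I(\mu)$. In case (d), moreover, $\hat g_t\to f$ in $L^2$.*

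*Proof.* We pass to subsequences freely.

*Step 1: splitting the profile.* Suppose first that $\eta<\eta_c$. Let $T_t=\sum_{e\in S}|\nabla_eg_t|^p$ if $d\ge2$, and $T_t=\sum_{e\in S}|\sqrt n\,\nabla_eg_t|^p$ if $d=1$. By (1),
$$\mathcal F_t\ge\frac t\gamma\sum_{e\notin S}a_e(\nabla_eg_t)^2+K'\omega_tT_t,\tag{13}$$
where $\omega_t=1$ in case (c) and $\omega_t=1/\beta_t\to\infty$ in case (d). So $T_t$ is bounded, and $T_t\to0$ in case (d). If $\eta\ge\eta_c$, then $S=\emptyset$ and we put $T_t=0$.

Write $g_t=h_t+k_t$, where $k_t$ is defined as follows.

- If $\eta\ge\eta_c$, then $k_t=0$.
- If $\eta<\eta_c$ and $d\ge2$, then $k_t=(g_t-1/\log n)_+$.
- If $\eta<1$ and $d=1$, then $k_t(x)$ is the sum of $\nabla_eg_t$ over the weak edges to the left of $x$.

In each case $\hat h_t$ is bounded in $L^2(\Lambda)$; in the third case this is because $|\hat k_t|\le T_t^{1/p}$. Also
$$|\nabla_eh_t|\le|\nabla_eg_t|,\qquad n^{-d}\sum_{e\in S}|\partial_eh_t|^q\to0.\tag{14}$$
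Indeed, the last sum vanishes in the first and third cases. In the second it equals $\sum_{e\in S}|\nabla_eh_t|^q\le(\log n)^{p-q}T_t$, and $p<q$.

*Step 2: compactness of $\hat h_t$.* Hölder's inequality gives
$$\Big(n^{-d}\sum\nolimits_U1_{e\notin S}|\partial_eh_t|^q\Big)^{2/q}\le\frac t\gamma\mathcal E_U(g_t)\Big(N_t^{-1}\sum\nolimits_U1_{e\notin S}\,a_e^{-\eta_c}\Big)^{1/\eta_c}.\tag{15}$$
Tile $\Lambda$ by rational cubes $U$ of side $\delta$. The Sobolev–Poincaré inequality, with (10), (14) and (15), yields
$$\limsup\sum_U\sum_{x\in nU}\big(h_t(x)-(h_t)_U\big)^2\le C\delta^{d/\eta_c},$$
where the outer sum runs over the tiles. Hence $(\hat h_t)$ is precompact in $L^2(\Lambda)$. We may assume $\hat h_t\to f_1$.

*Step 3: the energy of $f_1$.* If $\kappa=0$, then (10), (14) and (15) with $U=\Lambda$ show that $f_1$ is constant.

Suppose $\kappa>0$. Take $\Psi\in C_c^\infty(\Lambda^\circ;\mathbb R^d)$ and flows as in (12). For $e=(x,i)$ set $\mathcal J_e=\sum_k\Psi_k(x/n)j_e^k$. Then
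$$n^{-d}\sum_{e\notin S}a_e(\partial_eh_t)^2\ge2n^{-d}\sum_{e\notin S}\mathcal J_e\partial_eh_t-n^{-d}\sum_{e\notin S}\mathcal J_e^2/a_e.$$
Since $\mathcal J$ is bounded, (14) lets us include the weak edges in the first sum on the right, with error $o(1)$. The flows are divergence free, so summation by parts gives
$$n^{-d}\sum_e\mathcal J_e\partial_eh_t=-n^{-d}\sum_{x,i,k}\hat h_t(x/n)\,j^k_{(x-e_i,i)}\,\partial_i\Psi_k(x/n)+o(1).$$
This tends to $-\int f_1\operatorname{div}\Psi$, because $\hat h_t$ converges strongly and the bounded flows converge weakly by (11).

For the second sum, approximate $\Psi$ uniformly by rational step functions. By (11) and (12), its $\limsup$ is at most $(1+\varepsilon)\bar a^{-1}\int|\Psi|^2$. Let $\varepsilon\downarrow0$ and take the supremum over $\Psi$. We obtain $f_1\in H^1(\Lambda^\circ)$ and
$$\liminf\frac t\gamma\sum_{e\notin S}a_e(\nabla_eg_t)^2\ge\kappa^{-1}\bar a\int|\nabla f_1|^2.\tag{16}$$

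*Step 4: the singular part.* If $\eta\ge\eta_c$, the proof is complete.

Let $\eta<\eta_c$ and $d\ge2$. The support of $k_t$ has at most $\log^2n$ sites. Hence $\hat h_t\hat k_t\to0$ in $L^1$, and $\hat k_t^2dx\to\mu-f_1^2dx$. Off $S$ we have $(\nabla_eg_t)^2\le C\gamma/(t\theta_t)\le t^{-c}$, since $\gamma\le t^{p/2}$. It follows that $\sum_e|\nabla_ek_t|^p\le T_t+o(1)$.

Let $m_{t,l}$ be the masses of $k_t^2$ on the connected components of its support. No edge touches two components, so
$$\chi\sum_lm_{t,l}^{p/2}\le T_t+o(1).$$
Each component has diameter $o(n)$. By Lemma 6, $\mu-f_1^2dx$ is purely atomic. Thus $f=f_1$, $\mu$ is admissible, and $\Sigma(\mu)\le\liminf T_t$.

Let $\eta<1$ and $d=1$. The derivative of $\hat k_t$ is a sum of point masses of sizes $\sqrt n\,\nabla_eg_t$, $e\in S$. By Helly's theorem and Lemma 6, $\hat k_t$ converges in $L^2(\Lambda)$ to a pure jump function $f_2$ with $J(f_2)\le\liminf T_t$. Thus $\mu=(f_1+f_2)^2dx$ is admissible, and again $\Sigma(\mu)\le\liminf T_t$.

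In case (d), $T_t\to0$ forces $\hat k_t\to0$ in $L^2(\Lambda)$ in both situations. The lemma now follows from (13) and (16). ∎

**Proof of (4).** We have
$$Z_t\le\mathbf P(\Omega_t^c)+\mathbf E\Big[e^{D'\sum_{e\in S}a_e^{-\eta}}\Big]\exp\Big(-\gamma\inf_{a\in\Omega_t,\ g_t\in\mathcal G_t}\mathcal F_t\Big).$$
Apply (9) and Lemmas 5 and 7, and let $D'\uparrow D$. ∎

## 6. The lower bound in cases (a), (b) and (c)

In these cases $t^c\le\gamma\le Ct/n^2$ for some $c>0$.

### 6.1 A lower bound in a fixed environment

Given $M$, call $a$ *regular* if

- $a\in A_t$;
- every edge based in $n\Lambda$ has $a_e\ge t^{-2/\eta}$;
- all but at most $M$ of these edges have $a_e\ge\gamma^{-3/2}$.

**Lemma 8.** *Fix a compact $G'\subset G$ and $M,\varepsilon>0$. For large $t$, every regular $a$, and every profile $g$ supported in $nG'$ with $t\mathcal E(g)\le M\gamma$,*
$$P_0^a\big(\varrho(L_t,\mu_g)\le\varepsilon,\ X_{[0,t]}\subset nG\big)\ge e^{-t\mathcal E(g)-\varepsilon\gamma}.$$

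*Proof.* Enlarge $G'$ so that it is the closure of a smooth connected open set containing $0$. Let $\mathfrak p_s$ be the transition kernel killed on leaving $nG$. All estimates below are uniform in $a$ and $g$.

*Step 1: the resolvent.* Fix a site $x\in nG'$ and put $u(y)=\int_0^\infty e^{-s\gamma/t}\mathfrak p_s(x,y)\,ds$. For $\phi$ supported in $nG$,
$$\mathcal E(u,\phi)+(\gamma/t)(u,\phi)=\phi(x).\tag{17}$$
Let $c_0>0$ be small. Let $Q$ be a lattice cube of side $r\in[1,c_0n]$ within distance $c_0n$ of $nG'$. Take a $1/r$-Lipschitz cutoff $\psi$ that equals $1$ within distance $\log^2n$ of $Q$ and vanishes beyond distance $r+\log^2n$. Put $\phi=\psi\circ\pi$.

Since $a\in A_t$, we have $\phi=1$ on $Q$. Also $\nabla_e\phi=0$ when $a_e>M_0$. Using $\gamma/t\le Cn^{-2}$, we get
$$\mathcal E(\phi)+(\gamma/t)\|\phi\|_2^2\le(\log t)^Cr^{d-2}.\tag{18}$$
For $Q=\{x\}$, (17), (18) and Cauchy–Schwarz give $u(x)\ge(\log t)^{-C}$.

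The function $u$ is positive on the support of $\phi$ and at its neighbours. For an edge $yz$ touching this support,
$$(\phi_y-\phi_z)^2-(u_y-u_z)\Big(\frac{\phi_y^2}{u_y}-\frac{\phi_z^2}{u_z}\Big)=u_yu_z\Big(\frac{\phi_y}{u_y}-\frac{\phi_z}{u_z}\Big)^2.$$
Test (17) with $\phi^2/u$ and use (18). This gives
$$\sum_{e\subset Q}a_e\big(2\cosh(\nabla_e\log u)-2\big)\le(\log t)^Cr^{d-2}.$$
On each of the at most $M$ exceptional edges, it follows that $|\nabla_e\log u|\le C\log t$. On the other edges, use $2\cosh s-2\ge s^2$ and Cauchy–Schwarz. Altogether,
$$r^{1-d}\sum_{e\subset Q}|\nabla_e\log u|\le\gamma^{3/4}(\log t)^C.$$
By the $\ell^1$ Poincaré inequality, the mean oscillation of $\log u$ on $Q$ obeys the same bound.

Any two sites of $nG'$ are joined by a chain of $O(\log n)$ such cubes, in which consecutive cubes overlap in a fixed fraction of each. To build it, double the side up to order $c_0n$, move along $nG'$, and halve the side again. Comparing the averages of $\log u$ along the chain, and using $\gamma\ge t^c$, we obtain
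$$u(y)\ge e^{-\gamma^{4/5}}\qquad\text{for all sites }y\in nG'.$$

*Step 2: connections at a fixed time.* Put $s_t=t\gamma^{-1/10}$. Times beyond $s_t$ contribute at most $te^{-\gamma^{9/10}}$ to $u(y)$. Hence, for all sites $x,y\in nG'$, there is $s(x,y)\le s_t$ with $\mathfrak p_{s(x,y)}(x,y)\ge e^{-o(\gamma)}$.

Jensen's inequality for the spectral measure gives $(g,\mathfrak p_{2s_t}g)\ge e^{-2s_t\mathcal E(g)}=e^{-o(\gamma)}$. The left side is at most $\sum_{z\in nG'}\mathfrak p_{2s_t}(z,z)$, and $\mathfrak p_s(z,z)$ decreases in $s$. So some $z\in nG'$ satisfies $\mathfrak p_s(z,z)\ge e^{-o(\gamma)}$ for all $s\le2s_t$. Going from $x$ to $z$, then from $z$ to $z$, and then to $y$, we get
$$\mathfrak p_{2s_t}(x,y)\ge e^{-o(\gamma)}\qquad(x,y\in nG').\tag{19}$$

*Step 3: change of measure.* Fix an integer $k$ and put $t'=t/k-2s_t$. Let $\mathsf P$ be the law on $[0,t']$ of the walk started from $g^2$ and stopped on leaving $nG$. Let $\mathsf Q$ be the law of the chain on $\{g>0\}$ with rates $a_{xy}g(y)/g(x)$, started from its reversible distribution $g^2$. On paths that stay in $\{g>0\}$,
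$$\frac{d\mathsf Q}{d\mathsf P}=\frac{g(X_{t'})}{g(X_0)}\exp\Big(-\int_0^{t'}\frac{\Delta^ag}{g}(X_s)\,ds\Big).$$
The relative entropy of $\mathsf Q$ with respect to $\mathsf P$ is therefore $t'\mathcal E(g)$.

Let $B$ be the event that $k$ paths all stay in $\{g>0\}$ and that the average of their rescaled occupation measures is within $\varepsilon/2$ of $\mu_g$. Under $\mathsf Q^{\otimes k}$ these measures are independent with mean $\mu_g$. Apply Chebyshev's inequality to a finite net of Lipschitz test functions. For any $\delta>0$, this gives $\mathsf Q^{\otimes k}(B)\ge1-\delta$ for some $k=k(\varepsilon,\delta,G)$. The entropy inequality yields
$$\mathsf P^{\otimes k}(B)\ge\exp\Big(-\frac{t\mathcal E(g)+\log2}{1-\delta}\Big).$$

Split $[0,t]$ into $k$ periods, each consisting of a connection of length $2s_t$ followed by a block of length $t'$. By (19), $\mathfrak p_{2s_t}(x,y)\ge e^{-o(\gamma)}g(y)^2$ for $x\in nG'$. By the Markov property, with $P_0^a$-probability at least $e^{-o(\gamma)}\mathsf P^{\otimes k}(B)$, the walk stays in $nG$ and its blocks form an element of $B$. The connections take total time $o(t)$, so on this event $\varrho(L_t,\mu_g)\le\varepsilon$. Taking $\delta$ small finishes the proof. ∎

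### 6.2 Cases (a) and (b)

**Simple targets.** Let $\mu=F^2dx+\sum_lm_l\delta_{y_l}$. Here $F\ge0$ is continuous and piecewise affine, with finitely many pieces and compact support in $G$. There are finitely many atoms, at distinct points of $G$, and there are none unless $\eta=d/2$. Fix a profile $h$ and put
$$k_t=\sum_l\sqrt{tm_l}\;h(\cdot-\lfloor ny_l\rfloor).\tag{20}$$
In case (a), let $\lambda'=\lambda_t$ and $N=1$. In case (b), let $\lambda'=\lambda$ and fix any $N$.

Start with $u=\lambda'nF(\cdot/n)+k_t$. Consider each cube of the grid $N\mathbb Z^d$ on which $F(\cdot/n)$ is affine and $k_t$ vanishes. Inside it, replace $u$ by the energy minimiser with the same boundary values. For $N=1$ this changes nothing. In case (b), the maximum principle shows that $u$ stays non-negative and changes by $O(N)$ at each site.

Consequently, uniformly in $a$, we have $\|u\|_2^2\sim t$, and $g=u/\|u\|_2$ satisfies $\mu_g\to\mu$.

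The variable $Y=\mathcal E(u)$ is increasing in $a$. It is a sum of independent cell minima and single-edge terms. There are $O(n^{d-1})$ non-zero single-edge terms. Those with $\nabla_ek_t=0$ have gradient $O(\lambda')$. The finitely many others have gradient $(1+o(1))\nabla_ek_t$. Using (2), and $\gamma=t^{p/2}$ when atoms are present, we obtain
$$-\frac1\gamma\log\mathbf Ee^{-Y}=(\lambda')^{-p}\int W_N(\lambda'\nabla F)+K\sum_lm_l^{p/2}\sum_e|\nabla_eh|^p+o(1).\tag{21}$$

Harris's inequality gives $\mathbf E[e^{-Y};A_t]\ge\mathbf P(A_t)\,\mathbf Ee^{-Y}$. The event $\{Y>M\gamma/2\}$ contributes at most $e^{-M\gamma/2}$. The other two regularity conditions fail with probability at most $Cn^d(e^{-ct^2}+e^{-c\gamma^{3\eta/2}})$, which is negligible because $\eta\ge1$.

For large $M$, Lemma 8 therefore shows that $I^+(\mu)$ is at most the limit of (21). Optimise over $h$. Then use (2) in case (a), and let $N\to\infty$ in case (b). This gives $I^+(\mu)\le I(\mu)$.

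**General targets.** Let $\mu$ be admissible with $I(\mu)<\infty$. There are functions $F_m$ of the above form such that $F_m\to f$ in $L^2$, $\nabla F_m\to\nabla f$ almost everywhere, and
$$\limsup_m\sum_i\int|\partial_iF_m|^p\le\sum_i\int|\partial_if|^p+J(f).\tag{22}$$

To construct them, take a smooth partition of unity $(\psi_l)$ near $\overline G$, subordinate to the Lipschitz charts. Form $\sum_l(\psi_lf)*\rho_{m,l}$, where $\rho_{m,l}$ is a mollifier at scale $1/m$, shifted inwards by $C/m$. Its gradient is
$$\sum_l(\psi_lDf)*\rho_{m,l}+\sum_l(f\nabla\psi_l)*\rho_{m,l}.$$
The second sum tends to $0$ in $L^p$ and almost everywhere. The first tends to $\nabla f$ almost everywhere. It converges in $L^p$ if $p>1$, and its $i$-th component has $L^1$ norm at most $|D_if|(\mathbb R^d)$ if $p=1$. A sufficiently fine piecewise affine interpolation gives $F_m$.

By (3), the function $(K+\varepsilon)\sum_i|\xi_i|^p+C_\varepsilon-W(\xi)$ is non-negative, and it is lower semicontinuous. In case (b), Fatou's lemma on $\Lambda$ and (22) therefore give
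$$\limsup_m\lambda^{-p}\int W(\lambda\nabla F_m)\le\lambda^{-p}\int W(\lambda\nabla f)+KJ(f).$$

Finally, keep finitely many atoms of $\mu$, move them slightly into $G$, and normalise the total mass. The normalising factors tend to $1$, so the listed properties of $F_m$ persist. We obtain simple targets $\mu_m\to\mu$ with $\limsup I(\mu_m)\le I(\mu)$. Lower semicontinuity of $I^+$ gives $I^+(\mu)\le I(\mu)$. ∎

### 6.3 Case (c)

**Simple targets.** We use the following probability measures $\mu$.

- For $d\ge2$, take $\mu=F^2dx+\sum_lm_l\delta_{y_l}$, with $0\le F\in C_c^\infty(G)$ and finitely many distinct $y_l\in G$. Define $k_t$ by (20), and put $\Sigma'=\sum_lm_l^{p/2}\sum_e|\nabla_eh|^p$.
- For $d=1$, take $\mu=(F+F_2)_+^2dx$. Here $F'\in C_c^\infty(G)$, $F_2$ is a step function with finitely many jumps, all in $G$, and $F+F_2\le0$ outside a compact subset of $G$. Put $k_t=\sqrt{t/n}\,F_2(\cdot/n)$ and $\Sigma'=J(F_2)$.

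If $\beta<\infty$, take $v_t$ from Lemma 4. If $\beta=\infty$, we only need $F=0$, and we take $v_t=0$. We claim that
$$I^+(\mu)\le\beta\bar a\int|\nabla F|^2+K\Sigma'.\tag{23}$$

The set $E=\{e:\nabla_ek_t\ne0\}$ is deterministic and has bounded size. On it $|\nabla_ek_t|^p\asymp\gamma$, and $\sum_{e\in E}|\nabla_ek_t|^p=\gamma\Sigma'$. Define
$$u=\big(\sqrt t\,n^{-d/2}v_t+k_t\big)_+1_{n\Lambda},\qquad g=u/\|u\|_2.$$
By Lemma 4 and (T), there are events $\Omega_t'\subset A_t$ with $\mathbf P(\Omega_t')\to1$ on which the following hold uniformly.

- All edges based in $n\Lambda$ have $a_e\ge\max\{\gamma^{-3/2},t^{-2/\eta}\}$.
- The function $u$ is supported in $nG'$ for a fixed compact $G'\subset G$, and $\|u\|_2^2\sim t$ and $\mu_g\to\mu$.
- $\sum_{e\notin E}a_e(\nabla_eu)^2\le\gamma\big(\beta\bar a\int|\nabla F|^2+o(1)\big)$.
- $|\nabla_eu|\le(1+o(1))|\nabla_ek_t|$ for $e\in E$.

The last property uses the boundedness of $v_t$ if $d\ge2$, and the bound $\mathbf E|\nabla_ev_t|\le C/n$ if $d=1$.

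Now replace the conductances on $E$ by independent copies $a_e'$, keeping $u$ unchanged. The new environment $\tilde a$ again has law $\mathbf P$. Put $Y=\sum_{e\in E}a'_e(\nabla_ek_t)^2$. By (2), $\mathbf Ee^{-Y}=e^{-\gamma(K\Sigma'+o(1))}$. For large $M$, this remains true after restricting to the event
$$\{Y\le M\gamma/2\}\cap\{a'_e\ge t^{-2/\eta}\text{ for all }e\in E\}.$$
On this event $a_e'\le M_0$ for all $e\in E$ when $t$ is large. If also $a\in\Omega'_t$, then $\tilde a$ is regular, and in the environment $\tilde a$,
$$t\mathcal E(g)\le\gamma\beta\bar a\int|\nabla F|^2+Y+o(\gamma).$$
Apply Lemma 8 to $\tilde a$, and average over the independent pair $(a,a')$. This proves (23).

**General targets.** Let $I(\mu)<\infty$. For $d\ge2$, approximate $f$ in $H_0^1(G)$ by non-negative test functions. Keep finitely many atoms, move them into $G$, and choose $h$ nearly optimal for $\chi$.

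For $d=1$, first contract $f$ slightly towards the origin, so that it has compact support in the interval $G$. Approximate $\nabla f$ in $L^2$ by $F'\in C_c^\infty(G)$, and keep finitely many jumps to form $F_2$. Then $F+F_2$ is uniformly close to $f$. Subtract a small constant from $F_2$ to ensure that $F+F_2\le f$.

After normalisation, we obtain simple targets converging to $\mu$ for which the right side of (23) tends to $I(\mu)$. Lower semicontinuity of $I^+$ finishes the proof. ∎

## 7. The lower bound in case (d)

Here $\gamma=t/n^2$ may diverge arbitrarily slowly, so we cannot afford to lose powers of $n$. For $V\in C_c(\mathbb R^d)$ and a bounded open set $O$, put
$$\Gamma_O(V)=\max\Big\{\int VF^2-\bar a\int|\nabla F|^2:\ F\in H_0^1(O),\ \|F\|_2=1\Big\}.$$
We claim that
$$\lim\gamma^{-1}\log\int e^{\gamma\int V\,d\mu}\,\mathbb Q_t(d\mu)=\Gamma_G(V).\tag{24}$$
The upper bound of Section 5 and Varadhan's lemma show that the $\limsup$ is at most $\Gamma_G(V)$.

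For the converse, let $O$ be a smooth connected open set with $0\in O$ and $\overline O\subset G$. Let $g_t$ maximise $\int V\,d\mu_g-n^2\mathcal E(g)$ over profiles supported in $nO$, and call the maximum $\Gamma_t$. For $0\le F\in C_c^\infty(O)$, the normalised function $(v_t)_+1_{n\Lambda}$ from Lemma 4 is a competitor on $A_t$. Hence $\Gamma_t\ge\Gamma_O(V)-o(1)$ with probability tending to one.

Intersect this event with $\Omega_t\cap\{S=\emptyset\}$, which also has probability tending to one. On the intersection $n^2\mathcal E(g_t)$ is bounded, so Lemma 7 applies to every convergent subsequence of $\mu_{g_t}$. It shows that $\hat g_t$ converges in $L^2$ along that subsequence to a non-negative maximiser for $\Gamma_O(V)$. This maximiser $F_O$ is unique, and it is positive in $O$. Thus $\hat g_t\to F_O$ in $L^2$, in probability.

Let $B_0=\{x\in\mathbb Z^d:|x|<rn\}$, where $r$ is smaller than both $\operatorname{dist}(O,G^c)$ and $\operatorname{dist}(0,O^c)$. By the Feynman–Kac formula and the spectral theorem, with probability tending to one,
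$$\sum_{x\in B_0}E_x^a\Big[e^{\gamma\int V\,dL_t};\ X_{[0,t]}\subset nO,\ X_t\in B_0\Big]\ge e^{\gamma\Gamma_t}(g_t,1_{B_0})^2\ge c\,n^de^{\gamma(\Gamma_O(V)-o(1))}.$$
Divide by $|B_0|$, take expectations, and translate each starting point to $0$. The translated paths stay in $nG$, and $\int V\,dL_t$ changes by at most the modulus of continuity of $V$ at $r$. Letting $r\downarrow0$ and then $O\uparrow G$ proves (24).

We conclude with the abstract Gärtner–Ellis theorem [DZ, Corollary 4.6.14]. It concerns an exponentially tight family of probability measures on a locally convex Hausdorff space. If the limiting logarithmic moment generating function is finite and Gateaux differentiable, then the family satisfies the LDP, and the rate function is the Legendre transform.

Apply this to $\mathbb Q_t/\mathbb Q_t(\mathcal P)$ on the space of signed measures on $\overline G$. Exponential tightness holds because $\mathcal P$ is compact. The function $\Gamma_G$ is Gateaux differentiable because the principal eigenvalue is simple. The function $I$ in (d) is convex and lower semicontinuous, and its Legendre transform is $\Gamma_G$. So the conditioned laws satisfy the LDP with rate function $I+\Gamma_G(0)$. Together with (24) for $V=0$, this proves (d) and completes the proof of the Theorem. ∎
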